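\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Additive arithmetic functions are not stable]{Approximate additivity: additive arithmetic\\ functions are not stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kochanek [\emph{Acta Arith.}, 132 (2008), 87--98; 139 (2009), 131--146] asked whether a function $f\colon\N\to\R$ with $|f(xy)-f(x)-f(y)|\le 1$ for all coprime $x,y$ must lie at bounded distance from an additive arithmetic function. We answer this in the negative and find the exact rate: $f(m)$ is always an additive function plus $o(\log\log m)$, and no smaller error term is valid for all $f$. The optimal error is $(1+o(1))\log_2 q$ on integers with exponents at most $q$, and $(2+o(1))\log_2 k$ on integers with at most $k$ distinct prime factors. Multiplicative functions turn out to be unstable too.
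\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta\ge0$. We call $f\colon\N\to\R$ a \emph{$\Delta$-additive} function if $f(1)=0$ and
\begin{equation}\label{eq:def}
|f(xy)-f(x)-f(y)|\le\Delta\qquad(x,y\in\N,\ \gcd(x,y)=1).
\end{equation}
The condition $f(1)=0$ is only a normalisation, since redefining $f(1)$ to be $0$ preserves \eqref{eq:def}. For $\Delta=0$ we get the \emph{additive} functions of number theory, such as $\log m$ or the number $\omega(m)$ of distinct primes dividing $m$. If \eqref{eq:def} is assumed for all pairs $x,y$, then Hyers' argument \cite{Hyers} shows that $f$ is within $\Delta$ of the additive function $\lim_j f(m^j)/j$. Under the coprimality restriction, $f(m^j)$ is unrelated to $f(m)$ and this argument is unavailable. The resulting stability problem was put forward by Kochanek \cite{Ko1,Ko2}:

\begin{quote}
\emph{Is every $1$-additive function at bounded distance from an additive one, and can the bound be taken to be an absolute constant?}
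\end{quote}
We refer to \cite{BFMS} for a survey of conditional stability problems of this type.\smallskip

For squarefree arguments the answer is positive by a theorem of Kalton and Roberts \cite{KR}. It says that if $\varphi$ is a real function on an algebra of sets, $\varphi(\varnothing)=0$, and $|\varphi(S\cup S')-\varphi(S)-\varphi(S')|\le1$ for disjoint $S,S'$, then some finitely additive signed measure $\nu$ satisfies
\begin{equation}\label{eq:KR}
\sup_S|\varphi(S)-\nu(S)|\le 44.5.
\end{equation}
Ho and Kania \cite{HK} have recently brought the constant below $18.71$; their paper also describes the earlier estimates.

\begin{remark}[Integers as sets]\label{rem:words}
Let $\Omega$ be the set of prime powers, divided into the \emph{blocks} $X_p=\{p,p^2,\ldots\}$. A \emph{word} is a finite subset of $\Omega$ with at most one point in each block. We identify an integer $m$ with the word $A$ formed by the prime powers exactly dividing it, so that $|A|=\omega(m)$. The additive functions are then those of the form $g(A)=\sum_{a\in A}g(a)$. If $f$ is $1$-additive and a word $A$ is the disjoint union of $A_1,\ldots,A_r$, where $r\ge1$, then
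\begin{equation}\label{eq:split}
\Big|f(A)-\sum_{i=1}^r f(A_i)\Big|\le r-1.
\end{equation}
A $1$-additive function given only on the words contained in a set $\Omega'\subseteq\Omega$ extends to all words by $A\mapsto f(A\cap\Omega')$. Thus the problem asks whether the Kalton--Roberts theorem survives when each point of the underlying set is replaced by a block of mutually exclusive points.
\end{remark}

\subsection*{Known cases}
Kochanek gave positive answers under regularity assumptions modelled on Erd\H{o}s' characterisations of the logarithm \cite{Ko1}. He also deduced from \eqref{eq:KR} the stability of strongly additive functions, which do not depend on the exponents \cite{Ko2}. Kochanek and Lewicki \cite{KL} proved that an unbounded, approximately multiplicative function is close to a multiplicative one. To our knowledge, the general additive problem and the bounded multiplicative problem have remained open.

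\section{Main results}

Our main result settles the problem and determines how large the error can be.

\begin{maintheorem}\leavevmode
\begin{enumerate}
\item[(i)] Let $\rho\colon\N\to(0,\infty)$ satisfy $\rho(m)=o(\log\log m)$. There is a non-negative $1$-additive function $f$ such that $(f-g)/\rho$ is unbounded for every additive function $g$.
\item[(ii)] For every $1$-additive function $f$ there is an additive function $g$ such that
$$f(m)-g(m)=o(\log\log m)\qquad(m\to\infty).$$
\end{enumerate}
\end{maintheorem}

Taking $\rho=1$ in (i) answers Kochanek's question. Stability does hold when either the exponents or the number of prime factors are bounded. Let $K(q)$ be the least constant such that every $1$-additive function is within $K(q)$ of some additive function on the integers all of whose exponents are at most $q$. Define $L(k)$ in the same way for the integers with $\omega(m)\le k$. By compactness, $K(1)$ is the optimal constant in \eqref{eq:KR}.

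\begin{theoremA}
For $q,k\ge4$,
$$\log_2q\le K(q)\le\log_2q+O(\log\log q),\qquad L(k)=2\log_2k+O(\log\log k).$$
Moreover, for each $1$-additive $f$ a single additive function $g$ satisfies
\begin{equation}\label{eq:single}
|f(m)-g(m)|\le 2\log_2\omega(m)+O\big(\log\log(\omega(m)+3)\big)\qquad(m\ge2).
\end{equation}
\end{theoremA}

Here and below, the constants implied by $O(\cdot)$ are absolute. The approximating functions will come from the following standard duality; compare \cite{FFT,HK}.

\begin{remark}[Duality]\label{rem:dual}
Let $\Omega'\subseteq\Omega$ and let $w\ge0$ be a function on the words in $\Omega'$. Suppose that
\begin{equation}\label{eq:dual}
\sum_A\lambda_Af(A)\le\sum_A|\lambda_A|\,w(A)
\end{equation}
for every finitely supported family of rationals $(\lambda_A)$, indexed by these words, such that $\sum_{A\ni a}\lambda_A=0$ for all $a\in\Omega'$. Then some additive $g$ satisfies $|f-g|\le w$ on the words in $\Omega'$. For finite $\Omega'$ this is Farkas' lemma, because the rational solutions of these equations are dense among the real ones. The general case follows from Tychonoff's theorem, as each $g(a)$ is confined to a compact interval. If \eqref{eq:dual} is assumed only when, in addition, $\sum_A\lambda_A=0$, the same argument gives $|f-g-c|\le w$ for some additive $g$ and some constant $c$.
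\end{remark}

The Main Theorem also settles the multiplicative problem.

\begin{corollary}
For every $\varepsilon\in(0,1]$ there is $\phi\colon\N\to\mathbb C$, with $|\phi|=1$ and
$$|\phi(xy)-\phi(x)\phi(y)|\le\varepsilon\qquad(\gcd(x,y)=1),$$
such that $\sup_m|\phi(m)-G(m)|\ge1$ for every multiplicative function $G\colon\N\to\mathbb C$.
\end{corollary}

\begin{proof}
Take $f$ from part (i) with $\rho=1$ and put $\phi=e^{i\varepsilon f}$. The displayed inequality holds since $|e^{is}-1|\le|s|$. Suppose that $|\phi-G|<1$ everywhere for a multiplicative $G$. Then $G$ has no zeros and $G/|G|=e^{i(\varepsilon f+\theta)}$ with $|\theta|<\pi/2$. Let $h=\varepsilon f+\theta$. For coprime $x,y$, the number $h(xy)-h(x)-h(y)$ lies in $2\pi\mathbb Z$ and has modulus at most $\varepsilon+3\pi/2<2\pi$. Hence $h/\varepsilon$ is additive and at bounded distance from $f$, a contradiction.
\end{proof}

\section{Proof of the main result}

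\subsection{The counterexample}
For a function $\varphi$ on $[0,\infty)$ we write $\partial\varphi(x,y)=\varphi(x+y)-\varphi(x)-\varphi(y)$. Let $\psi(x)=x\log_2x$, with $\psi(0)=0$. For $x+y>0$ we have $\partial\psi(x,y)=(x+y)H(x/(x+y))$, where $H$ is the binary entropy. The well-known bound $H(t)\le2\sqrt{t(1-t)}$ (see \cite{Top} for a stronger one) gives
\begin{equation}\label{eq:entropy}
0\le\partial\psi(x,y)\le2\sqrt{xy}\le x+y.
\end{equation}
The use of entropy as an almost additive function that is far from linear goes back to the counterexamples to the three-space problem, notably Ribe's \cite{Ribe}; see also \cite{Kal,CCP}. We apply it to the distribution of the exponents of an integer.

Let $p_1<p_2<\cdots$ be the primes and fix $n\ge2$. For $1\le e\le n$, let $\omega_e(m)$ count the primes among $p_{n+1},\ldots,p_{2n}$ that have exponent exactly $e$ in $m$. We set
\begin{itemize}
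\item $f_n(m)=0$ if $\omega_1(m)=\cdots=\omega_n(m)=0$;
\item $f_n(m)=1+\frac2n\sum_{e=1}^n\psi(\omega_e(m))$ otherwise.
\end{itemize}
The function $f_n$ is $1$-additive. Indeed, let $x,y$ be coprime, so that $\omega_e(xy)=\omega_e(x)+\omega_e(y)$. If $x$ or $y$ falls under the first case, then $f_n(xy)=f_n(x)+f_n(y)$. Otherwise
$$f_n(xy)-f_n(x)-f_n(y)=\frac2n\sum_{e=1}^n\partial\psi(\omega_e(x),\omega_e(y))-1\in[-1,1]$$
by \eqref{eq:entropy} and the inequality $\sum_e\omega_e(xy)\le n$.

Let $M_n$ consist of the $2n$ integers
$$u_e=\prod_{i=1}^np_{n+i}^{\,e},\qquad v_e=\prod_{i=1}^np_{n+i}^{\,[e+i]}\qquad(1\le e\le n),$$
where $[\,\cdot\,]$ is the residue modulo $n$ taken in $\{1,\ldots,n\}$. Each $p_{n+i}^{\,j}$ with $1\le i,j\le n$ exactly divides just one $u_e$ and just one $v_e$. Hence $\sum_eg(u_e)=\sum_eg(v_e)$ for every additive $g$. On the other hand, $f_n(u_e)=1+2\log_2n$ and $f_n(v_e)=1$. It follows that
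\begin{equation}\label{eq:far}
\max_{m\in M_n}|f_n(m)-g(m)|\ge\log_2n\qquad\text{for every additive }g.
\end{equation}

\begin{proof}[Proof of part \textup{(i)} of the Main Theorem]
By Bertrand's postulate $p_{2n}\le4^n$. Thus every $m\in M_n$ satisfies $m\ge2^n$ and $\log\log m\le4\log n$, and so $\max_{M_n}\rho=o(\log n)$. Choose integers $n_j\ge2$ with
$$n_{j+1}\ge2n_j,\qquad \max_{M_{n_j}}\rho\le4^{-j}\log_2n_j\qquad(j\ge1),$$
and put $f=\sum_{j\ge1}2^{-j}f_{n_j}$. The summands depend on pairwise disjoint sets of primes, so the sum has finitely many non-zero terms at each integer and $f=2^{-j}f_{n_j}$ on $M_{n_j}$. Clearly $f$ is non-negative and $1$-additive. If $g$ is additive, then \eqref{eq:far}, applied to $2^jg$, yields $m\in M_{n_j}$ with
$$|f(m)-g(m)|\ge2^{-j}\log_2n_j\ge2^j\rho(m).$$
As $j$ is arbitrary, $(f-g)/\rho$ is unbounded.
\end{proof}

\subsection{Random words}
We now fix an arbitrary $1$-additive function $f$. A \emph{random word} will always take finitely many values, each with rational probability; all our constructions preserve this property. Its \emph{profile} is the function $\mu_A(a)=\PP(a\in A)$, and $A\sim B$ means that $\mu_A=\mu_B$. We write
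$$d(A,B)=|\E f(A)-\E f(B)|,\qquad\|A\|=(\E|A|^2)^{1/2}.$$
Splitting words into singletons and using \eqref{eq:split}, we get
\begin{equation}\label{eq:trivial}
d(A,B)\le2\,\E|A|\qquad(A\sim B).
\end{equation}

Let $Q$ be the set of finitely supported functions $\mu$ from $\Omega$ to the non-negative rationals such that $\mu(X_p):=\sum_{a\in X_p}\mu(a)\le1$ for all $p$. For $\mu\in Q$, let $Z_\mu$ be the random word with profile $\mu$ whose intersections with the blocks are independent. Put
$$F(\mu)=\E f(Z_\mu).$$
In particular, $F(\one_A)=f(A)$ for every word $A$. Finally, let $\ell_j=2\lfloor\log_2(j+1)\rfloor+1$ for $j\ge0$.

\begin{lemma}\label{lem:F}\leavevmode
\begin{enumerate}
\item[(a)] If $\mu,\nu,\mu+\nu\in Q$, then $|F(\mu+\nu)-F(\mu)-F(\nu)|\le1$.
\item[(b)] If $\mu_0,\ldots,\mu_J\in Q$ and $t_0,\ldots,t_J$ are non-negative rationals with sum $1$, then
$$\Big|F\Big(\sum_jt_j\mu_j\Big)-\sum_jt_jF(\mu_j)\Big|\le7\sum_jt_j\ell_j.$$
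\end{enumerate}
\end{lemma}

\begin{proof}
(a) Mark the points $a\in Z_{\mu+\nu}$ independently, with probabilities $\mu(a)/(\mu(a)+\nu(a))$. The marked and unmarked points form words distributed as $Z_\mu$ and $Z_\nu$. Now use \eqref{eq:split}.

(b) Fix $\mu\in Q$ and put $\varphi(t)=F(t\mu)-tF(\mu)$ for rational $t\in[0,1]$. Then $M=\sup|\varphi|$ is finite. By (a), we have $|2\varphi(t)-\varphi(2t)|\le1$ for $t\le\frac12$, and $|\varphi(t)+\varphi(1-t)|\le1$ for all $t$. Hence $M\le(M+1)/2+1$, that is, $M\le3$. One more use of (a) gives
\begin{equation}\label{eq:two}
|F(t\mu+(1-t)\nu)-tF(\mu)-(1-t)F(\nu)|\le7\qquad(\mu,\nu\in Q).
\end{equation}
Since $\sum_{j\ge0}2^{-\ell_j}=1$, Kraft's inequality provides a rooted binary tree with leaves $0,\ldots,J$ at depths $\ell_0,\ldots,\ell_J$. Give each node the total weight $\sum t_j$ of the leaves below it and, if this weight is positive, the corresponding weighted average of the $\mu_j$. Apply \eqref{eq:two} at each internal node of positive weight, multiply by that weight, and add. The terms telescope, and the weights of the internal nodes sum to $\sum_jt_j\ell_j$.
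\end{proof}

For $k\ge0$ define
$$\delta(k)=\sup\{d(A,Z_{\mu_A})\colon A\text{ is a random word with }|A|\le k\text{ always}\}.$$
The function $\delta$ is non-decreasing, $\delta(0)=0$, and $\delta(k)\le2k$ by \eqref{eq:trivial}. The next lemma reduces the approximation problem to estimating $\delta$.

\begin{lemma}\label{lem:g}
There is an additive function $g$ such that
$$|f(m)-g(m)|\le\delta(2\omega(m))+O\big(\log\log(\omega(m)+3)\big)\qquad(m\in\N).$$
\end{lemma}

\begin{proof}
For a word $C$, let $j(C)$ be the least $j\ge0$ with $|C|<2^j$, and put $w_0(C)=\delta(2|C|)+7\ell_{j(C)}$. Given a random word $A$, condition on $j(A)$, and apply the definition of $\delta$ to the conditional laws and Lemma~\ref{lem:F}(b) to their profiles. Since $2^{j(C)}-1\le2|C|$, this yields
\begin{equation}\label{eq:toF}
|\E f(A)-F(\mu_A)|\le\E w_0(A).
\end{equation}

We check \eqref{eq:dual} for $w=w_0+7$. Let $(\lambda_C)$ be as in Remark~\ref{rem:dual}. Changing $\lambda_\varnothing$ affects neither the constraints nor $\sum\lambda_Cf(C)$, so we choose it to make $\sum_C\lambda_C=0$. Then $|\lambda_\varnothing|\le\sum_{C\ne\varnothing}|\lambda_C|$. Unless $\lambda=0$, its positive and negative parts are, up to a common factor, the laws of random words $A\sim B$. Applying \eqref{eq:toF} to both and using $w_0(\varnothing)=7$, we obtain
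$$\sum_C\lambda_Cf(C)\le\sum_C|\lambda_C|\,w_0(C)\le\sum_{C\ne\varnothing}|\lambda_C|\,w(C).$$
Remark~\ref{rem:dual} now gives $g$, and $\ell_{j(C)}=O(\log\log(|C|+3))$.
\end{proof}

\subsection{Recombination}
To pass from $A$ to $Z_{\mu_A}$ we use the uniform crossover operator of population genetics. Its convergence in a logarithmic number of steps was shown by Rabani, Rabinovich and Sinclair \cite{RRS}. We need a version that depends on the size of the words instead of the number of blocks.

Let $N=2^t$. Take independent copies $A_1,\ldots,A_N$ of $A$ and, independently of them, independent uniform colours $c(p)\in\{1,\ldots,N\}$ for the finitely many primes involved. Put
$$T^tA=\bigcup_p\,(A_{c(p)}\cap X_p).$$
We have $T^tA\sim A$, and, in law, $T^tT^uA=T^{t+u}A$ and $T^tZ_\mu=Z_\mu$. The operation also commutes, in law, with restriction to a set of blocks. Given the copies, $|T^tA|$ is a sum of independent indicators with total mean $b=N^{-1}\sum_i|A_i|$, so its conditional second moment is at most $b^2+b$. Therefore
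\begin{equation}\label{eq:norm}
\|T^tA\|\le2\|A\|,\quad\text{and likewise}\quad\|Z_{\mu_A}\|\le2\|A\|.
\end{equation}

For $t=1$, let $C$ be the word $TA$ and let $C'$ be the word obtained after interchanging the two colours. The pairs $A_1,A_2$ and $C,C'$ are assembled from the same four pieces, so $|f(A_1)+f(A_2)-f(C)-f(C')|\le4$. Hence $d(A,TA)\le2$, and
\begin{equation}\label{eq:s}
s(t):=\sup_Ad(A,T^tA)\le2t.
\end{equation}

\begin{lemma}\label{lem:couple}
Let $A\sim B$ and $t\ge0$. There are random words $A'\sim B'$ such that $\|A'\|\le2\|A\|$, $\|B'\|\le2\|B\|$,
$$d(T^tA,T^tB)\le2+d(A',B'),$$
and, for every $a\in\Omega$,
\begin{equation}\label{eq:residual}
\mu_{A'}(a)\le2^{-t}\Big(\E\big[(|A|-1)\one_{\{a\in A\}}\big]+\E\big[(|B|-1)\one_{\{a\in B\}}\big]\Big).
\end{equation}
\end{lemma}

\begin{proof}
We construct $Y=T^tA$ and $Y'=T^tB$ with the same colouring $c$. Condition on $c$, and let $C_i$ be the union of the blocks of colour $i$. The events $\{A\cap C_i=\{a\}\}$, $a\in C_i$, are pairwise disjoint, and the same holds for $B$. We may therefore couple $A_i$ with $B_i$, independently for different $i$, so that for all $a\in C_i$ the event $\{A_i\cap C_i=B_i\cap C_i=\{a\}\}$ has probability
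$$\min\big\{\PP(A\cap C_i=\{a\}),\ \PP(B\cap C_i=\{a\})\big\}.$$
Put $A'=Y\setminus Y'$ and $B'=Y'\setminus Y$. Both have profile $\mu_A-\mu_{Y\cap Y'}$. The bounds on their norms follow from \eqref{eq:norm}, and the bound on $d$ follows by splitting off $Y\cap Y'$. Still conditionally on $c$, for $a\in C_i$ we have
$$\PP(a\in A')\le\PP(a\in A,\ |A\cap C_i|\ge2)+\PP(a\in B,\ |B\cap C_i|\ge2).$$
Any other point of a word containing $a$ lies in a different block, so it receives the colour of $a$ with probability $2^{-t}$. Averaging over $c$ proves \eqref{eq:residual}.
\end{proof}

Suppose that $A\sim B$ and $\|A\|,\|B\|\le k$, where $k\ge1$, and take $t=\lceil2\log_2k\rceil$. Summing \eqref{eq:residual} over $a$ gives $\E|A'|\le2$. By \eqref{eq:trivial} and \eqref{eq:s},
\begin{equation}\label{eq:crude}
d(T^tA,T^tB)\le6,\qquad d(A,B)\le8\log_2k+10.
\end{equation}
This already gives an error of $O(\log\log m)$. The improvement to $o(\log\log m)$ comes from the fact that errors on disjoint sets of primes add up.

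\begin{lemma}\label{lem:small}
For each $1$-additive $f$ we have $s(u)=o(u)$ as $u\to\infty$.
\end{lemma}

\begin{proof}
Fix $t\ge1$. We \emph{claim} that there is a finite set $P$ of primes such that $d(A,T^tA)\le3$ for every random word $A$ avoiding the blocks $X_p$, $p\in P$. Otherwise there are infinitely many random words, involving pairwise disjoint sets of primes, that violate this inequality. Choose $J=2t$ of them for which $\E f(A)-\E f(T^tA)$ has the same sign, make them independent, and let $B$ be their union. By \eqref{eq:split},
$$d(B,T^tB)>3J-2(J-1)>2t,$$
contrary to \eqref{eq:s}. This proves the claim.

Now split an arbitrary random word $A$ into its part $A_P$ in these blocks and the rest $A_0$. By \eqref{eq:trivial}, $d(A_P,T^uA_P)\le2|P|$. The claim, used $\lfloor u/t\rfloor$ times, and \eqref{eq:s} give $d(A_0,T^uA_0)\le3u/t+2t$. Thus $s(u)\le2+2|P|+3u/t+2t$, and $\limsup_us(u)/u\le3/t$ for every $t$.
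\end{proof}

\begin{proof}[Proof of part \textup{(ii)} of the Main Theorem]
Let $k\ge1$, let $|A|\le k$ always, and put $B=Z_{\mu_A}$. Then $\|A\|,\|B\|\le2k$ and $T^tB$ has the law of $B$. The first inequality in \eqref{eq:crude} and Lemma~\ref{lem:small} give
$$\delta(k)\le s(\lceil2\log_2(2k)\rceil)+6=o(\log k).$$
Since $\delta$ is non-decreasing and $\omega(m)\le\log_2m$, Lemma~\ref{lem:g} completes the proof.
\end{proof}

\section{The constants $K(q)$ and $L(k)$}

This section proves Theorem A. To obtain the right leading terms, we shall stop comparing two random words as soon as the unmatched part is sparse. Define the \emph{density} of a random word $A$ to be $\max_p\mu_A(X_p)$. Words of small density can be packed together by the concentrator argument of Kalton and Roberts \cite{KR}, which works equally well in the presence of blocks.

We use Pippenger's theorem \cite{Pip}: for every $n$ there is a bipartite graph with $6n$ inputs of degree at most $6$ and $4n$ outputs of degree at most $9$ in which every set of at most $3n$ inputs can be matched into the outputs.

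\begin{lemma}\label{lem:pack}
Let $r\ge1$ and let $A\sim B$ have density at most $2^{-r}$. There are random words $A^*\sim B^*$, with profile $(3/2)^r\mu_A$, such that $\|A^*\|\le4^r\|A\|$, $\|B^*\|\le4^r\|B\|$, and
$$d(A,B)\le72+(2/3)^r\,d(A^*,B^*).$$
\end{lemma}

\begin{proof}
Let $C$ be a random word of density at most $\frac12$. Represent it as a uniformly chosen entry of a list of $6n$ words, and place these words at the inputs of Pippenger's graph. For each $p$, at most $3n$ of them meet $X_p$. Match those inputs into the outputs, and send their points of $X_p$ along the matching. Each output receives at most one point of each block, hence a word. Let $\widehat C$ be the word at a uniformly chosen output; its profile is $\frac32\mu_C$.

Every input or output word is the disjoint union of the pieces sent along its edges. There are at most $36n$ edges, so \eqref{eq:split} gives $|\E f(C)-\frac23\E f(\widehat C)|\le12$. By the Cauchy--Schwarz inequality, the sum of the squared sizes of the output words is at most $9$ times that of the pieces, and hence at most $9$ times that of the input words. Thus $\|\widehat C\|^2\le\frac{27}2\|C\|^2\le16\|C\|^2$.

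In particular, $d(A,B)\le24+\frac23d(\widehat A,\widehat B)$. This step can be performed $r$ times, because $(3/2)^{r-1}2^{-r}\le\frac12$. Finally, $24\sum_{i\ge0}(2/3)^i=72$.
\end{proof}

\subsection{The case of bounded exponents}
The inequality $K(q)\ge\log_2q$ is \eqref{eq:far} with $n=q$. For the upper bound, compactness allows us to work with the words in
$$\Omega'=\{p^e\colon p\in P,\ 1\le e\le q\},$$
where $P$ is a finite set of primes. Let $\Gamma<\infty$ be the supremum of $d(A,B)$ over random words $A\sim B$ in $\Omega'$. Put
$$r=\lceil2\log_2\log_2q\rceil,\qquad\varepsilon=2^{-r-1},$$
so that $(2/3)^r\le1/\log_2q$. Let $t$ be the least positive integer with $2(t+1)q\le\varepsilon^32^t$, and put $N=2^t$. Then $t=\log_2q+O(\log\log q)$.

Fix $A\sim B$ with profile $\mu$, and take mutually independent copies $A_1,\ldots,A_N$ of $A$ and $B_1,\ldots,B_N$ of $B$. We shall move most of the mass of the $A_x$ to the $B_y$ through a butterfly network of depth $t$. For $0\le l\le t$, a \emph{rectangle of level $l$} is a product $I\times J$ of dyadic subintervals of $\{1,\ldots,N\}$ with $|I|=2^l$ and $|J|=2^{t-l}$. Each level consists of $N$ rectangles, which partition $\{1,\ldots,N\}^2$.

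Fix $p\in P$. Let $\alpha_x$ be the point of $A_x$ in $X_p$, or an extra symbol $*$ if there is none. Define $\beta_y$ from $B_y$ in the same way, and put $\mu(*)=1-\mu(X_p)$. Set
$$\kappa_{xy}=\frac{\one_{\{\alpha_x=\beta_y\}}}{\mu(\alpha_x)},\qquad\Lambda_R=\frac1N\sum_{(x,y)\in R}\kappa_{xy}.$$
We have $\E[\kappa_{xy}\mid\alpha_x]=\E[\kappa_{xy}\mid\beta_y]=1$ and $\E\kappa_{xy}^2\le q+1$. Thus the $\kappa_{xy}$ are pairwise uncorrelated, and for every rectangle $R$ the variable $\Lambda_R$ has mean $1$ and variance at most $q/N$. Call $R$ \emph{$p$-heavy} if $\Lambda_R>1+\varepsilon$. Since $z\le2\varepsilon^{-2}(z-1)^2$ for $z>1+\varepsilon$,
\begin{equation}\label{eq:heavy}
\E\big[\Lambda_R\one_{\{R\text{ is $p$-heavy}\}}\big]\le\frac{2q}{N\varepsilon^2}\le\frac\varepsilon{t+1}.
\end{equation}

Define a random function $\pi_{xy}$ on $\Omega'$ block by block. It vanishes on $X_p$ if $\alpha_x=*$ or if $(x,y)$ belongs to a $p$-heavy rectangle of any level. Otherwise it equals $\kappa_{xy}/((1+\varepsilon)N)$ at $\alpha_x$ and vanishes on the rest of $X_p$. Put $\pi_R=\sum_{(x,y)\in R}\pi_{xy}$. For every rectangle $R$ we have $\pi_R\in Q$, since $\pi_R(X_p)$ is zero if $R$ is $p$-heavy and is at most $\Lambda_R/(1+\varepsilon)\le1$ otherwise.

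For $l<t$, halving $J$ in the rectangles of level $l$ produces the same $2N$ sets as halving $I$ in the rectangles of level $l+1$. By Lemma~\ref{lem:F}(a), the sums of $F(\pi_R)$ over these two levels differ by at most $2N$. The rectangles of level $0$ are the rows $R_x$, and those of level $t$ are the columns $R^y$. Hence
\begin{equation}\label{eq:butterfly}
\Big|\sum_xF(\pi_{R_x})-\sum_yF(\pi_{R^y})\Big|\le2tN.
\end{equation}

The function $\pi_{R_x}\in Q$ is supported on $A_x$, so $\xi_x=\one_{A_x}-\pi_{R_x}$ belongs to $Q$. Similarly, $\eta_y=\one_{B_y}-\pi_{R^y}\in Q$. Obtain $A'$ by performing the above random construction, choosing $x$ uniformly, and then sampling $Z_{\xi_x}$. Obtain $B'$ from the $\eta_y$ likewise. Both have profile $\mu-N^{-1}\E\sum_{x,y}\pi_{xy}$. Without the deletions caused by heavy rectangles, the subtracted term would have mass $\mu(X_p)/(1+\varepsilon)$ on $X_p$. By \eqref{eq:heavy}, summed over the $(t+1)N$ rectangles, the deletions reduce this mass by at most $\varepsilon$. So $A'\sim B'$ have density at most $2\varepsilon=2^{-r}$. Lemma~\ref{lem:F}(a), \eqref{eq:butterfly} and Lemma~\ref{lem:pack} now give
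$$d(A,B)\le2t+2+d(A',B')\le2t+74+\frac\Gamma{\log_2q}.$$
Taking the supremum, we conclude that $\Gamma\le2\log_2q+O(\log\log q)$.

By the last sentence of Remark~\ref{rem:dual}, there are an additive $g$ and a constant $c$ with $|f-g-c|\le\Gamma/2$ on the words in $\Omega'$. It remains to remove $c$. Let $S(A)$ be the set of primes whose blocks meet $A$. For $S\subseteq P$, let $\varphi^+(S)$ and $\varphi^-(S)$ be the maximum and the minimum of $f-g$ over the words $A\subseteq\Omega'$ with $S(A)=S$. For disjoint $S,S'$, the words corresponding to $S\cup S'$ are exactly the unions of a word for $S$ and a word for $S'$. Hence $\varphi^+$, $\varphi^-$ and their mean satisfy the hypothesis of the Kalton--Roberts theorem. Let $\nu$ be the measure given by \eqref{eq:KR} for the mean. As $\varphi^+-\varphi^-\le\Gamma$, we get
$$|f(A)-g(A)-\nu(S(A))|\le\Gamma/2+44.5.$$
The function $A\mapsto g(A)+\nu(S(A))$ is additive, so $K(q)\le\log_2q+O(\log\log q)$.

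\subsection{The case of few prime factors: the upper bound}
Let $k\ge4$, let $|A|\le k$ always, and put $B=Z_{\mu_A}$. Set
$$r=\lceil2\log_2\log_2k\rceil,\qquad t=\lceil\log_2k\rceil+r+1,$$
and take $A'\sim B'$ from Lemma~\ref{lem:couple}. The blocks of $B$ are independent and $\E|B|\le k$, so each expectation in \eqref{eq:residual} is at most $k\mu_A(a)$. Thus $A'$ and $B'$ have density at most $2k2^{-t}\le2^{-r}$, and their norms are at most $4k$. By Lemma~\ref{lem:pack} and \eqref{eq:crude},
$$d(A',B')\le72+\frac{8\log_2(4^{r+1}k)+10}{\log_2k}=O(1).$$
Since $T^tB$ has the law of $B$, we obtain $d(A,B)\le2t+O(1)$. Therefore
$$\delta(k)\le2\log_2k+O(\log\log k).$$
Lemma~\ref{lem:g} now gives \eqref{eq:single}, and with it the upper bound for $L(k)$.

\subsection{The case of few prime factors: the lower bound}
The function $f_k$ shows only that $L(k)\ge\log_2k$. To double this, we subtract one entropy from another, arranging that no part of a word contributes substantially to both.

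By a theorem of Erd\H{o}s and Sachs \cite{ES}, there is a finite $k$-regular graph of girth greater than $k$. Passing to its bipartite double cover, we may assume that it is bipartite, with vertex classes $U,V$ of equal size. By K\H{o}nig's theorem, its edge set is a disjoint union of $k$ perfect matchings. Identify the $i$-th matching with a subset of $X_{p_i}$, and let $\Omega'$ be the set of all edges. A word $A\subseteq\Omega'$ has at most $k$ edges, so it is a forest. It therefore covers at least $|A|$ vertices, and
\begin{equation}\label{eq:forest}
\sum_{v\in U\cup V}(\deg_Av-1)_+\le|A|.
\end{equation}

Let $D=\lceil\log_2k\rceil^2$ and put
$$\tau(x)=(x-D)_+,\qquad\chi(x)=x\big(\log_2(x/D^2)\big)_+,\qquad\chi(0)=0.$$
We have $0\le\partial\tau(x,y)\le\min\{x,y,D\}$. The function $(\log_2(x/D^2))_+$ is non-decreasing and its increments do not exceed those of $\log_2x$, so $0\le\partial\chi\le\partial\psi$. Let $\sigma=1$ on $U$ and $\sigma=-1$ on $V$. Define $h(\varnothing)=0$ and, for non-empty words $A\subseteq\Omega'$,
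$$h(A)=\sum_{v\in U\cup V}\sigma(v)\Big(\frac2k\,\chi(\deg_Av)+\frac{\tau(\deg_Av)}{|A|}\Big).$$

\begin{lemma}\label{lem:h}
The function $h$ is $(1+10/\sqrt D)$-additive.
\end{lemma}

\begin{proof}
Let $A,B$ be disjoint non-empty words in $\Omega'$ whose union is a word. Put $\gamma=|A|+|B|\le k$ and $b=|B|/|A|$. Fix a vertex $v$, let $x=\deg_Av$ and $y=\deg_Bv$, and set
$$R_v=b\,\tau(x)+b^{-1}\tau(y),\qquad W_v=b\,(x-1)_++b^{-1}(y-1)_+.$$
Then $0\le R_v\le W_v$. The contribution of $v$ to $h(A\cup B)-h(A)-h(B)$ equals $\sigma(v)E_v/\gamma$, where
$$E_v=\frac{2\gamma}k\,\partial\chi(x,y)+\partial\tau(x,y)-R_v\ge-W_v.$$
We \emph{claim} that
\begin{equation}\label{eq:claim}
2\,\partial\chi(x,y)+\partial\tau(x,y)\le R_v+W_v+\frac{5(x+y)}{\sqrt D}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $x+y\le D$, the left-hand side vanishes.
\item If $D<x+y\le D^2$, the left-hand side is at most $\min\{x,y\}\le W_v+1$, and $1\le(x+y)/\sqrt D$.
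\item If $x+y>D^2$, we use $xy\le\tau(x)\tau(y)+D(x+y)$ and $4\sqrt{\tau(x)\tau(y)}\le2R_v\le R_v+W_v$. By \eqref{eq:entropy}, the left-hand side is at most
$$4\sqrt{xy}+D\le R_v+W_v+4\sqrt{D(x+y)}+D,$$
and both $\sqrt{D(x+y)}$ and $D$ are at most $(x+y)/\sqrt D$.
\end{itemize}
This proves \eqref{eq:claim}, and so $|E_v|\le W_v+5(x+y)/\sqrt D$. By \eqref{eq:forest},
$$\sum_vW_v\le b|A|+b^{-1}|B|=\gamma,$$
while the numbers $x+y$ sum to $2\gamma$. Hence $\sum_v|E_v|/\gamma\le1+10/\sqrt D$.
\end{proof}

The set $S_v$ of the $k$ edges at a vertex $v$ is a word. Since $\chi(1)=\tau(1)=0$, we have $\sigma(v)h(S_v)\ge2\log_2(k/D^2)$. Every edge has one end in $U$ and one in $V$, so $\sum_v\sigma(v)g(S_v)=0$ for every additive $g$. Consequently, $|h(S_v)-g(S_v)|\ge2\log_2(k/D^2)$ for some $v$. Extending $h$ to $\N$ as in Remark~\ref{rem:words} and rescaling by Lemma~\ref{lem:h}, we arrive at
$$L(k)\ge\frac{2\log_2(k/D^2)}{1+10/\sqrt D}\ge2\log_2k-O(\log\log k).$$
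This completes the proof of Theorem A.

\section{Closing remarks}

The instability is confined to integers with many different exponents. For each $e$, a $1$-additive $f$ is within $K(1)$ of an additive function on the $e$-th powers of squarefree numbers. These approximations together define an additive function $g$, and \eqref{eq:split} gives
$$|f(m)-g(m)|\le(K(1)+1)\cdot\#\{\text{distinct exponents in the factorisation of }m\}.$$
In particular, the error is at most $(K(1)+1)q$ outside a set of upper density at most $\sum_pp^{-q-1}$.\smallskip

Theorem A also applies outside number theory. Let $\Phi$ be a real function on a product $Y_1\times\cdots\times Y_k$ of non-empty sets with at most $q+1$ elements each. Suppose that
$$|\Phi(x)+\Phi(y)-\Phi(x')-\Phi(y')|\le1$$
whenever $x',y'$ arise from $x,y$ by exchanging a set of coordinates. Fix a base point $o$ and encode each point by its coordinates that differ from those of $o$. Then $\Phi-\Phi(o)$ becomes a $1$-additive function of words. Hence, for $q,k\ge4$, the uniform distance from $\Phi$ to the sums $g_1(x_1)+\cdots+g_k(x_k)$ is at most
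$$\min\big\{\log_2q+O(\log\log q),\ 2\log_2k+O(\log\log k)\big\}.$$

We do not know whether the terms $O(\log\log q)$ and $O(\log\log k)$ in Theorem A can be replaced by $O(1)$.

\end{document}
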